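\documentclass[leqno,11pt,a4paper]{article}
\usepackage[left=2.0cm,top=2.2cm,bottom=2.5cm,right=2.0cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\dint{\textup{d}}
\def\var{\textup{var}}

\begin{document}

\title{\bfseries Hyperplane sections of Poisson polyhedra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the zero cell of an isotropic Poisson hyperplane process in $\RR^n$ with distance exponent $r=b\,n^\alpha$, re-scaled to unit volume. H\"orrmann, Hug, Reitzner and Th\"ale proved that for $\alpha>1/2$ its section with a given hyperplane through the origin has volume at least $\sqrt e-\varepsilon$, except with an explicitly bounded small probability. A short and self-contained proof of this theorem, including all of its rates, is presented. One symmetrization inequality takes the place of the exact variance formula on which the original proof rests. The same argument yields a two-sided estimate and applies to every $\alpha>0$.
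\end{abstract}

\section{Introduction}

Random polytopes have long served as test cases for questions about convex bodies in high dimensions. The best known of these is the hyperplane conjecture, going back to Bourgain \cite{Bourgain}: every convex body of volume one should have a hyperplane section whose volume exceeds a positive absolute constant. Klartag and Lehec \cite{KL} proved it, building on work of Guan \cite{Guan}, and shorter proofs were found recently by Klartag and Lehec \cite{KLnote} and by Kipp and Milman \cite{KM}. These general results provide a large section in some direction. For a specific random body one can ask for more, namely for the volume of its section with a hyperplane chosen in advance.

\medskip

This note deals with the zero cell $Z_0$ of an isotropic Poisson hyperplane process in $\RR^n$ with distance exponent $r>0$, a model due to Hug and Schneider \cite{HS}. The choice $r=n$ gives the typical Poisson-Voronoi cell. Let $\overline Z_0$ be the dilate of $Z_0$ of volume one. For $r=b\,n^\alpha$ with $\alpha>1/2$, H\"orrmann, Hug, Reitzner and Th\"ale \cite[Theorem 1.1]{HHRT} showed that $\overline Z_0$ satisfies the hyperplane conjecture with probability tending to one. The full form of their result \cite[Theorem 3.17]{HHRT} concerns a prescribed hyperplane, has the constant $\sqrt e-\varepsilon$, gives explicit rates, and includes $\alpha=1/2$ if $b>\sqrt8$. All of this is contained in Theorem \ref{thm:main} below, whose qualitative part reads as follows.

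\begin{theorem}\label{thm:intro}
Let $r=b\,n^\alpha$ with $b>0$ and $\alpha>0$, and for each $n$ fix a hyperplane $L\subset\RR^n$ through the origin. Then the $(n-1)$-volume of $\overline Z_0\cap L$ converges in probability to $\sqrt e$ as $n\to\infty$.
\end{theorem}

As in \cite{HHRT}, we apply Chebyshev's inequality to the volumes of $Z_0$ and of $Z_0\cap L$, so the real task is to bound their variances. For the Poisson-Voronoi cell, concentration of the volume was proved by Newman, Rinott and Tversky \cite{NRT}, and exponential decay of the variance by Alishahi and Sharifitabar \cite{AS}. For general $r$, H\"orrmann and Hug \cite{HH} derived an exact integral formula for the variance, using a Blaschke-Petkantschin formula and further changes of variables, and then estimated this integral. In \cite{HHRT} these estimates are carried over to sections by computing the intensity measure of the sectional process. This is the only earlier proof of the quantitative theorem that we know of.

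Our argument needs neither the exact variance nor the sectional process, and it uses no result from the papers above. By symmetrization, the probability that two points lie in $Z_0$ is at most a product of two one-point probabilities at a reduced intensity, and the reduction depends only on the angle between the points. The radial integrations then follow from scaling, in the whole space and in every subspace at once, and a single integral over an angle remains.

Several ingredients are borrowed. Moments of the volume are computed by Fubini's theorem, following Robbins \cite{Robbins}. The two-point formula \eqref{eq:void}, the projection to a plane in Lemma \ref{lem:angle} and the formula for the mean volume occur, in other notation, in \cite{HH,HHRT}. The symmetrization is familiar in extreme value theory, where it says that a symmetric dependence function in the sense of Pickands \cite{Pickands} is smallest at $1/2$. The dependence function arising here is that of the extremal $t$ process, see \cite{Opitz}. Our contribution is the observation that this one inequality is enough for the theorem with all its rates.

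Section \ref{sec:prelim} introduces the model. The variance bound and the main theorem are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notation.}
We write $G(n,m)$ for the set of $m$-dimensional linear subspaces of $\RR^n$, $V_m$ for $m$-dimensional volume, $\kappa_m=\pi^{m/2}/\Gamma(1+m/2)$ for the volume of the $m$-dimensional unit ball, and $x_+=\max\{x,0\}$. For $p\ge0$ put $I_p=\int_0^{\pi/2}\cos^p\varphi\,\dint\varphi$. Wallis' identity $(p+1)I_pI_{p+1}=\pi/2$ and $I_{p+1}\le I_p$ show that
\begin{equation}\label{eq:wallis}
I_p\ge(p+1)^{-1/2}.
\end{equation}
For $m\ge2$, let $\Psi_m$ be half the angle between two independent uniform points of the sphere $\SS^{m-1}$. The density of $\Psi_m$ on $[0,\pi/2]$ is
\begin{equation}\label{eq:density}
I_{m-2}^{-1}\,\sin^{m-2}(2\psi)\le\sqrt m\,\sin^{m-2}(2\psi).
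\end{equation}

\paragraph{The hyperplane process and its zero cell.}
Let $r,\gamma>0$, let $W$ be uniformly distributed on $\SS^{n-1}$, and put $H(w,t)=\{x\in\RR^n:\langle x,w\rangle=t\}$. Let $X$ be the Poisson process of hyperplanes with intensity measure
\[
\Theta(\,\cdot\,)=2\gamma\,\EE\int_0^\infty{\bf 1}\{H(W,t)\in\,\cdot\,\}\,t^{r-1}\,\dint t\,.
\]
Since $H(w,t)=H(-w,-t)$, this is the process of \cite{HHRT} with distance exponent $r$ and intensity $\gamma$. Its zero cell is
\[
Z_0=\{x\in\RR^n:\langle x,w\rangle\le t\ \text{ for all } H(w,t)\in X \text{ with } t>0\}.
\]
Almost surely only finitely many hyperplanes of $X$ meet the unit ball, so the origin is an interior point of $Z_0$. The volume of $Z_0$ is almost surely finite by \eqref{eq:mean} below. Thus $\overline Z_0=V_n(Z_0)^{-1/n}Z_0$ is a convex body of volume one.

For $u\in\SS^{n-1}$ define
\[
\xi_u=\frac{\langle u,W\rangle_+^r}{\EE\langle u,W\rangle_+^r}\qquad\text{and}\qquad\lambda=\frac{2\gamma}{r}\,\EE\langle u,W\rangle_+^r\,.
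\]
Then $\EE\xi_u=1$, and $\lambda$ does not depend on $u$. Two points $x,y$ lie in $Z_0$ exactly if $X$ contains no $H(w,t)$ with $0<t<\max\{\langle x,w\rangle,\langle y,w\rangle\}$. The Poisson void probabilities therefore give, for unit vectors $u,v$ and $s,t\ge0$,
\begin{equation}\label{eq:void}
\PP(su\in Z_0,\ tv\in Z_0)=\exp\big(-\lambda\,\EE\max\{s^r\xi_u,t^r\xi_v\}\big).
\end{equation}
In particular, $\PP(su\in Z_0)=e^{-\lambda s^r}$.

\section{Statement of the results}\label{sec:results}

\subsection{Mean and variance of sectional volumes}

The dependence between two directions will be measured by the decreasing function
\[
q(\psi)=\frac1{I_r}\int_\psi^{\pi/2}\cos^r\varphi\,\dint\varphi\ \in[0,1],\qquad 0\le\psi\le\pi/2.
\]
The following proposition is the core of the paper. The case $m=n$ refers to $Z_0$ itself.

\begin{proposition}\label{prop:moments}
Let $r,\gamma>0$, $2\le m\le n$ and $L\in G(n,m)$. Then
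\begin{equation}\label{eq:mean}
\mu_m:=\EE V_m(Z_0\cap L)=\kappa_m\,\Gamma(1+m/r)\,\lambda^{-m/r}
\end{equation}
and
\begin{equation}\label{eq:variance}
\sigma_m^2:=\mu_m^{-2}\,\var\big(V_m(Z_0\cap L)\big)\le\EE\,4^{(m/r)\,q(\Psi_m)}-1.
\end{equation}
\end{proposition}

For $r=b\,n^\alpha$ with $b,\alpha>0$ we put
\[
R_n=\begin{cases}
2^{-r/4}&:0<\alpha<1\\[1ex]
\dfrac1{\sqrt n}\left(\dfrac{4(b+1)^{b+1}}{(b+2)^{b+2}}\right)^{n/2}&:\alpha=1\\[2.5ex]
(5n/r)^{n/2}&:\alpha>1.
\end{cases}
\]
In each case $R_n\to0$. For $\alpha=1$, note that the expression in brackets has logarithm $\int_0^b\log\frac{t+1}{t+2}\,\dint t<0$.

\begin{corollary}\label{cor:rates}
If $r=b\,n^\alpha$ with $b,\alpha>0$ and $m\in\{n-1,n\}$, then $\sigma_m^2=O(R_n)$ as $n\to\infty$, with an implied constant depending only on $\alpha$ and $b$.
\end{corollary}

\subsection{Hyperplane sections of the normalized cell}

\begin{theorem}\label{thm:main}
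Let $r=b\,n^\alpha$ with $b,\alpha>0$, and let the intensity $\gamma=\gamma(n)>0$ be arbitrary. There is a constant $C=C(\alpha,b)$ such that for every $\varepsilon\in(0,\sqrt e)$, all $n\ge N(\varepsilon,\alpha,b)$ and every $L\in G(n,n-1)$,
\[
\PP\big(\,|V_{n-1}(\overline Z_0\cap L)-\sqrt e\,|<\varepsilon\big)\ge1-C\,\varepsilon^{-2}R_n\,.
\]
\end{theorem}

\begin{remark}\rm
Theorem 3.17 of \cite{HHRT} is the corresponding bound for the larger event $\{V_{n-1}(\overline Z_0\cap L)>\sqrt e-\varepsilon\}$, for one particular intensity. For $1/2<\alpha\le1$ its rate is exactly $R_n$. For $\alpha>1$ it is $(C\,n^{1-\alpha})^{n/2}$, which is at least $R_n$ once $C\ge5/b$. For $\alpha=1/2$ and $b>\sqrt8$ it is $(2^{2/b-b/4})^{\sqrt n}$, which exceeds $R_n$. Hence Theorem \ref{thm:main} implies every case of that theorem. It also covers the remaining parameters with $0<\alpha\le1/2$, which were left open in \cite[Remark 3.19]{HHRT}.
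\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Preparations}

\begin{lemma}\label{lem:angle}
If the unit vectors $u,v$ enclose the angle $2\psi$, then $\EE\min\{\xi_u,\xi_v\}=q(\psi)$.
\end{lemma}

\begin{proof}
In a plane containing $u$ and $v$, choose polar coordinates in which these vectors have angles $\psi$ and $-\psi$. The projection of $W$ to this plane has a length $\varrho$ and an independent angle $\varphi$, uniform on $(-\pi,\pi]$. We have
\[
\min\{\langle u,W\rangle,\langle v,W\rangle\}=\varrho\,\min\{\cos(\varphi-\psi),\cos(\varphi+\psi)\}=\varrho\cos(|\varphi|+\psi).
\]
The $r$-th power of the positive part of this quantity has mean $\pi^{-1}\,\EE\varrho^r\int_\psi^{\pi/2}\cos^r\theta\,\dint\theta$. Divide by the value for $\psi=0$, which is $\EE\langle u,W\rangle_+^r$.
\end{proof}

\begin{lemma}\label{lem:ratio}
If $n\to\infty$ and $r\to\infty$, then $a_n:=\mu_{n-1}\,\mu_n^{-(n-1)/n}\to\sqrt e$.
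\end{lemma}

\begin{proof}
Put $h(t)=\log\Gamma(1+t)$ and $x=n/r$. By \eqref{eq:mean}, which is proved in the next subsection,
\[
a_n=\frac{\kappa_{n-1}}{\kappa_n}\,\kappa_n^{1/n}\,e^{\Delta},\qquad \Delta=h\big((1-\tfrac1n)x\big)-(1-\tfrac1n)h(x).
\]
Stirling's formula gives $\kappa_{n-1}/\kappa_n\sim\sqrt{n/(2\pi)}$ and $\kappa_n^{1/n}\sim\sqrt{2\pi e/n}$, so it remains to show that $\Delta\to0$. We have $h(0)=0$ and $0<h''(t)=\sum_{k\ge1}(t+k)^{-2}\le1/t$. Comparing the convex function $h$ with its chord over $[0,x]$ and with its tangent at $x$, we get
\[
0\ge\Delta\ge-\frac{xh'(x)-h(x)}{n}=-\frac1n\int_0^x t\,h''(t)\,\dint t\ge-\frac1r\,.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:moments}}

For $c>0$, polar coordinates in $L$ give
\[
J(c):=m\kappa_m\int_0^\infty e^{-cs^r}s^{m-1}\,\dint s=\kappa_m\,\Gamma(1+m/r)\,c^{-m/r}
\]
as the integral of $e^{-c\|x\|^r}$ over $L$. By Fubini's theorem $\mu_m=J(\lambda)$, which is \eqref{eq:mean}.

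Let $u,v$ be unit vectors enclosing the angle $2\psi$, and write $q=q(\psi)$. A reflection exchanges $u$ and $v$, so $(\xi_u,\xi_v)$ and $(\xi_v,\xi_u)$ have the same distribution. Hence
\begin{align*}
2\,\EE\max\{s^r\xi_u,t^r\xi_v\}
&=\EE\big[\max\{s^r\xi_u,t^r\xi_v\}+\max\{s^r\xi_v,t^r\xi_u\}\big]\\
&\ge(s^r+t^r)\,\EE\max\{\xi_u,\xi_v\}=(s^r+t^r)(2-q).
\end{align*}
For the inequality, select in both maxima the entry containing the larger of $\xi_u$ and $\xi_v$. The last equality follows from $\EE(\xi_u+\xi_v)=2$ and Lemma \ref{lem:angle}. By convexity $2^{-q}\le1-q/2$ for $q\in[0,1]$, so \eqref{eq:void} yields the product bound
\begin{equation}\label{eq:product}
\PP(su\in Z_0,\ tv\in Z_0)\le\exp(-2^{-q}\lambda s^r)\,\exp(-2^{-q}\lambda t^r).
\end{equation}
Now integrate over both points in $L$, in polar coordinates. For fixed directions each radial integral is a value of $J$, and the half-angle between the directions is distributed as $\Psi_m$. Thus
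\[
\EE V_m(Z_0\cap L)^2=\int_L\int_L\PP(x,y\in Z_0)\,\dint x\,\dint y\le\EE\,J\big(2^{-q(\Psi_m)}\lambda\big)^2=\mu_m^2\,\EE\,4^{(m/r)\,q(\Psi_m)},
\]
which is \eqref{eq:variance}.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor:rates}}

Throughout, $n$ is large. Inserting the factor $\sin\varphi/\sin\psi\ge1$ into the integral defining $q$ and using \eqref{eq:wallis}, we obtain
\begin{equation}\label{eq:qbound}
q(\psi)\le\frac{\cos^{r+1}\psi}{\sqrt{r+1}\,\sin\psi}\,,\qquad 0<\psi\le\pi/2.
\end{equation}

\noindent
(i) Let $0<\alpha<1$. Define $\psi_0\in(0,\pi/4)$ by $\cos^2\psi_0=2/3$, so that $\sin^2(2\psi_0)=8/9$. For $\psi\ge\psi_0$ and $r\ge1$ we have $q(\psi)\le q(\psi_0)\le(2/3)^{r/2}$ by \eqref{eq:qbound}. For $\psi<\psi_0$ we use $q\le1$ and bound $\PP(\Psi_m<\psi_0)$ by means of \eqref{eq:density}. Then \eqref{eq:variance} gives
\begin{equation}\label{eq:split}
\sigma_m^2\le\big(4^{\,n(2/3)^{r/2}}-1\big)+4^{n/r}\sqrt n\,(8/9)^{(m-2)/2}.
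\end{equation}
The first term is $O(n(2/3)^{r/2})$, and the second is $(8/9)^{n/2+o(n)}$. Since $(2/3)^2<1/2$ and $r=o(n)$, both are $o(2^{-r/4})$.

\medskip

\noindent
(ii) Let $\alpha\ge1$. Then $m/r\le1/b$, and $4^{q/b}-1\le4^{1/b}q$ for $q\in[0,1]$ by convexity. So \eqref{eq:variance}, \eqref{eq:density} and \eqref{eq:qbound} give
\[
\sigma_m^2\le4^{1/b}\,\EE q(\Psi_m)\le4^{1/b}\,b^{-1/2}\,2^n\,K,\qquad K=\int_0^{\pi/2}\cos^{m+r-1}\psi\,\sin^{m-3}\psi\,\dint\psi\,.
\]
If $\alpha=1$, we use that $K=\frac12B\big(\frac{m+r}2,\frac{m-2}2\big)$, where $B$ is the beta function. By Stirling's formula, for fixed $x,y>0$,
\[
B\big(xn+O(1),\,yn+O(1)\big)=O\bigg(\frac1{\sqrt n}\Big(\frac{x^xy^y}{(x+y)^{x+y}}\Big)^{n}\bigg).
\]
With $x=(b+1)/2$ and $y=1/2$ this shows that $2^nK=O(R_n)$.

If $\alpha>1$, put $k=m-3$. The function $\cos^r\psi\,\sin^k\psi$ is largest where $\tan^2\psi=k/r$, and its value there is at most $\tan^k\psi\le(n/r)^{k/2}$. As $k\ge n-4$ and $r\ge n$, we get $2^nK\le\frac\pi2\,(r/n)^2\,(4n/r)^{n/2}=O(R_n)$.\hfill$\Box$

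\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:intro}}

Put $Y=V_{n-1}(Z_0\cap L)/\mu_{n-1}$ and $Y'=V_n(Z_0)/\mu_n$. These variables have mean one and variances $\sigma_{n-1}^2$ and $\sigma_n^2$, and
\[
V_{n-1}(\overline Z_0\cap L)=a_n\,Y\,(Y')^{-(n-1)/n}.
\]
By Lemma \ref{lem:ratio}, we have $a_n\le2$ and $|a_n-\sqrt e|<\varepsilon/2$ for all $n\ge N(\varepsilon,\alpha,b)$. Let $\delta=\varepsilon/16<1/2$, and suppose that $Y$ and $Y'$ lie in $[1-\delta,1+\delta]$. Then so does $(Y')^{(n-1)/n}$, and therefore
\[
|V_{n-1}(\overline Z_0\cap L)-\sqrt e\,|\le a_n\,\frac{2\delta}{1-\delta}+|a_n-\sqrt e\,|<8\delta+\frac\varepsilon2=\varepsilon .
\]
By Chebyshev's inequality, the assumption on $Y$ and $Y'$ fails with probability at most $256\,\varepsilon^{-2}(\sigma_{n-1}^2+\sigma_n^2)$. Corollary \ref{cor:rates} now gives Theorem \ref{thm:main}, and Theorem \ref{thm:intro} follows because $R_n\to0$.\hfill$\Box$

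\begin{remark}\rm
Theorem \ref{thm:intro} needs only part (i) of the proof of Corollary \ref{cor:rates}. Indeed, \eqref{eq:split} holds for all $r\ge1$, and its right-hand side tends to zero whenever $r\ge5\log n$, because $\frac52\log\frac32>1$. So the convergence to $\sqrt e$ holds for every sequence of distance exponents with $r\ge5\log n$.
\end{remark}

\end{document}
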